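\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\dich}{\vec{\chi}}
\newcommand{\pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\esp}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\pth}[1]{\left(#1\right)}

\title{A short proof of the bounds on the acyclic and dichromatic numbers of oriented triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Among all oriented triangle-free graphs on $n$ vertices, let $\vec a(n)$ be the smallest acyclic number and $\vec t(n)$ the largest dichromatic number.
Aboulker, Havet, Pirot, and Schabanel proved that
$(1/\sqrt2-o(1))\sqrt{n\log n}\le \vec a(n)\le \frac{107}{8}\sqrt n\log n$ and
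$\frac{8}{107}\sqrt n/\log n\le \vec t(n)\le(\sqrt2+o(1))\sqrt{n/\log n}$.
We give a short proof of these four inequalities, with $13$ in place of $\frac{107}{8}$.
It rests on two first-moment computations and quotes no earlier result: the Local Lemma, Shearer's bound, and the Johansson--Molloy theorem are all avoided.
In a separate last section, we use the first computation again to confirm their conjectures that $\vec a(n)=\Theta(\sqrt{n\log n})$ and $\vec t(n)=\Theta(\sqrt{n/\log n})$.
\end{abstract}

\section{Introduction}

We write $\alpha(G)$, $\chi(G)$, and $\Delta(G)$ for the independence number, the chromatic number, and the maximum degree of a graph $G$, and $[n]$ for $\{1,\dots,n\}$.
Let $Q(3,n)$ be the least value of $\alpha(G)$, and $t(n)$ the greatest value of $\chi(G)$, when $G$ ranges over the triangle-free graphs with $n$ vertices.
In 1961, Erd\H{o}s~\cite{Erd61} obtained $Q(3,n)=O(\sqrt n\ln n)$ by removing edges from a random graph. Other proofs were later found by Spencer~\cite{Spe77} and Krivelevich~\cite{Kri95}.
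The true order of magnitude was determined by Ajtai, Koml\'os, and Szemer\'edi~\cite{AKS80} and Kim~\cite{Kim95}.
Shearer~\cite{She83} and Hefty, Horn, King, and Pfender~\cite{HHKP25} sharpened their estimates to
\[
\pth{\frac1{\sqrt2}-o(1)}\sqrt{n\ln n}\le Q(3,n)\le(1+o(1))\sqrt{n\ln n}.
\]
As for colouring, the Johansson--Molloy theorem~\cite{Mol19} states that triangle-free graphs of maximum degree $\Delta$ have chromatic number at most $(1+o(1))\Delta/\ln\Delta$ (see~\cite{HuPi21,Mar21} for proofs by counting).
Davies and Illingworth~\cite{DaIl22} deduced from it that
\[
t(n)\le(2+o(1))\sqrt{\frac{n}{\ln n}}.
\]

\medskip

This note deals with the directed versions of these two functions.
An \emph{oriented graph} is a digraph obtained by giving a direction to each edge of a simple graph. Degrees, neighbours, distances, and triangles always refer to that underlying graph.
A set of vertices of a digraph $D$ is \emph{acyclic} if it contains no directed cycle.
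The \emph{acyclic number} $\vec\alpha(D)$ is the size of a largest such set, and the \emph{dichromatic number} $\dich(D)$ is the smallest number of such sets that cover $V(D)$.
Given a sequence $(v_1,\dots,v_k)$ of distinct vertices, an arc $v_jv_i$ with $i<j$ is called \emph{backward}.
A set is acyclic exactly when it can be ordered with no backward arc.

Aboulker, Havet, Pirot, and Schabanel~\cite{AHPS} introduced
\[
\vec a(n)\coloneqq\min_D\vec\alpha(D)\qquad\text{and}\qquad \vec t(n)\coloneqq\max_D\dich(D),
\]
where $D$ ranges over the oriented triangle-free graphs with $n$ vertices.
Their main theorem determines both functions up to a factor $O(\sqrt{\ln n})$.
Its proof combines Shearer's bound, the Johansson--Molloy theorem, a lemma on random orientations, a binomial tail estimate, and the asymmetric Local Lemma.
They also proposed the following.

\begin{conj}[{\cite[Conjectures 3 and 4]{AHPS}}]\label{conj}
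$\vec a(n)=\Theta(\sqrt{n\ln n})$ and $\vec t(n)=\Theta(\sqrt{n/\ln n})$.
\end{conj}

\subsection*{Our results}

We give a short, self-contained proof of the main theorem of~\cite{AHPS}: for each $\eps>0$ and all sufficiently large $n$,
\begin{align}
\pth{\frac1{\sqrt2}-\eps}\sqrt{n\ln n}&\le\vec a(n)\le 13\sqrt n\ln n,\label{eq:a}\\
\frac1{13}\,\frac{\sqrt n}{\ln n}&\le\vec t(n)\le\pth{\sqrt2+\eps}\sqrt{\frac n{\ln n}}.\label{eq:t}
\end{align}
In~\cite{AHPS}, the term $13\ln n$ is replaced by the larger $\frac{107}{8}\log_2 n$.
That paper also contains results on oriented graphs of small order, which we do not revisit.

Since $\vec\alpha(D)\dich(D)\ge|V(D)|$ for every digraph $D$, we have
\begin{equation}\label{eq:product}
\vec a(n)\,\vec t(n)\ge n,
\end{equation}
so only the two upper bounds need a proof. Each comes from one lemma of Section~\ref{sec:prel}.

In Subsection~\ref{sec:a}, we bound $\vec a(n)$ by a union bound over sequences of vertices.
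The construction is an oriented form of that of Krivelevich~\cite{Kri95}, who deletes a maximal family of edge-disjoint triangles from a random graph.
He controls the edges and the deleted triangles with two large-deviation inequalities. In Lemma~\ref{lem:random}, a single use of the binomial theorem does both jobs.

In Subsection~\ref{sec:t}, we bound $\vec t(n)$.
We keep two ideas from the original proof, and reprove what we need: an ordering that halves the degrees~\cite[Lemma~3.3]{AHPS}, and the removal of large neighbourhoods~\cite{DaIl22}.
The Johansson--Molloy theorem is replaced by Lemma~\ref{lem:colour}, which matches it for degrees of order $\sqrt{n\ln n}$.
Its proof deletes random independent sets one at a time and follows an exponential weight, as in the multiplicative weights method.
The way we condition on the outside of a neighbourhood comes from Shearer~\cite{She95}, Alon~\cite{Alo96}, and Davies, Jenssen, Perkins, and Roberts~\cite{DJPR18}; it was applied to fractional colouring in~\cite{DJKP20}.
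The closest argument we know is due to Brada\v{c}, Fox, Steiner, Sudakov, and Zhang~\cite{BFSSZ26}. They colour degenerate triangle-free graphs by repeated sampling, using another distribution and Azuma's inequality, and lose a constant factor.

\medskip

The proof of~\eqref{eq:a} and~\eqref{eq:t} ends with Section~\ref{sec:bounds}.
In Section~\ref{sec:conj}, we show that Lemma~\ref{lem:random}, inserted into the construction of~\cite{HHKP25}, also settles Conjecture~\ref{conj}.

\section{Preliminary results}\label{sec:prel}

\subsection{A useful random oriented graph}

Let $n\ge9$ and $p\coloneqq1/(4\sqrt n)$.
Let $R_n$ be the random oriented graph on $[n]$ in which each pair $\{u,v\}$ independently carries the arc $uv$ with probability $p$, the arc $vu$ with probability $p$, and no arc otherwise.
Choose, by any fixed rule, a maximal family $\mathcal T$ of arc-disjoint triangles of $R_n$, and delete all their arcs.
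By maximality, the resulting oriented graph $D_n$ is triangle-free.

\begin{lemma}\label{lem:random}
If $F$ is the arc set of an oriented graph on $[n]$, then
\[
\pr{D_n\text{ has no arc in }F}\le\exp\pth{-\frac{|F|}{6\sqrt n}}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the set of all orientations of triangles on $[n]$ that use an arc of $F$, so $|\mathcal F|\le4n|F|$.
If $D_n$ has no arc in $F$, then the family $\mathcal S=\mathcal T\cap\mathcal F$ has two properties:
\begin{enumerate}[label=(\roman*),nosep]
\item its triangles occupy $3|\mathcal S|$ distinct pairs of vertices, and all their arcs are in $R_n$;
\item the arcs of $F$ on all other pairs are absent from $R_n$.
\end{enumerate}
A fixed $\mathcal S\subseteq\mathcal F$ has both properties with probability at most $p^{3|\mathcal S|}(1-p)^{|F|-3|\mathcal S|}$.
Summing over $\mathcal S$, we bound the probability in the statement by
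\[
(1-p)^{|F|}\pth{1+\frac{p^3}{(1-p)^3}}^{4n|F|}
\le\exp\pth{-p|F|\pth{1-\frac{4np^2}{(1-p)^3}}}
\le\exp\pth{-\frac23\,p|F|},
\]
where we used $4np^2=\frac14$ and $(1-p)^3\ge1-3p\ge\frac34$.
\end{proof}

\subsection{A useful colouring}

The idea of the next proof is that a random independent set either has a fair chance of containing a given vertex, or contains about $\frac12\ln n$ of its neighbours.
An exponential weight records both kinds of progress at once.

\begin{lemma}\label{lem:colour}
There is a function $\ell=\ell(n)\sim\frac12\ln n$ such that, for $n$ large, every triangle-free graph $G$ with at most $n$ vertices satisfies
\[
\chi(G)\le\frac{\Delta(G)+\sqrt n}{\ell}+1.
\]
\end{lemma}

\begin{proof}
Set
\[
\lambda\coloneqq\frac1{\ln n},\qquad
\tau\coloneqq\frac{\ln n}{\sqrt n},\qquad
\theta\coloneqq\frac{1-e^{-\tau}}{1+\lambda},\qquad
\ell\coloneqq\frac\theta\tau\ln\frac\lambda\theta.
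\]
Then $0<\theta<1$ and $\theta\sim\tau$, so $\ell\sim\frac12\ln n$.
Since $1-\lambda\theta\le e^{-\lambda\theta}\le(1+\lambda)^{-\theta}$, we have
\begin{equation}\label{eq:theta}
1+\lambda e^{-\tau}=(1+\lambda)(1-\lambda\theta)\le(1+\lambda)^{1-\theta}.
\end{equation}

Define the \emph{weight} of a graph $H$ as $w(H)\coloneqq\sum_{v\in V(H)}e^{\tau\deg_H(v)}$.
We claim that every triangle-free graph $H$ has an independent set $I$ with $w(H-I)\le e^{-\tau\ell}w(H)$.
This implies the lemma. Indeed, $w(G)\le ne^{\tau\Delta(G)}=e^{\tau(\Delta(G)+\sqrt n)}$, so after more than $(\Delta(G)+\sqrt n)/\ell$ such deletions the weight is below $1$, and no vertex is left.

To prove the claim, draw an independent set $I$ of $H$ with probability proportional to $\lambda^{|I|}$.
Deleting $I$ multiplies the term of a vertex $v$ in $w(H)$ by a factor $X_v$, which is $0$ if $v\in I$ and $e^{-\tau|I\cap N(v)|}$ otherwise.
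Condition on $J\coloneqq I\setminus(N(v)\cup\{v\})$, and let $Y$ be the set of neighbours of $v$ that have no neighbour in $J$.
As $H$ is triangle-free, $Y$ is independent, so the possible values of $I\setminus J$ are exactly $\{v\}$ and the subsets of $Y$.
Writing $z\coloneqq(1+\lambda)^{|Y|}$, we get
\[
\esp{X_v\mid J}=\frac{(1+\lambda e^{-\tau})^{|Y|}}{\lambda+z}
\le\frac{z^{1-\theta}}{\lambda+z}
\le\pth{\frac\theta\lambda}^{\theta}=e^{-\tau\ell}.
\]
The first inequality is~\eqref{eq:theta}. The second is the weighted AM--GM inequality, which gives
$\lambda+z\ge\theta\cdot\frac\lambda\theta+(1-\theta)z\ge(\lambda/\theta)^\theta z^{1-\theta}$.
Hence $\esp{w(H-I)}\le e^{-\tau\ell}w(H)$, and the claim follows.
\end{proof}

\section{Bounds on $\vec a(n)$ and $\vec t(n)$}\label{sec:bounds}

By~\eqref{eq:product}, the two theorems of this section imply all four inequalities in~\eqref{eq:a} and~\eqref{eq:t}.

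\subsection{Upper bound on $\vec a(n)$}\label{sec:a}

\begin{thm}\label{thm:a}
For every $n\ge9$, one has $\vec a(n)\le12\sqrt n\ln n+1\le13\sqrt n\ln n$.
\end{thm}

\begin{proof}
Let $k\coloneqq\lfloor12\sqrt n\ln n\rfloor+2$.
A sequence of $k$ distinct vertices has $\binom k2$ possible backward arcs.
By Lemma~\ref{lem:random}, the probability that some such sequence has no backward arc in $D_n$ is at most
\[
n^k\exp\pth{-\frac{k(k-1)}{12\sqrt n}}<1.
\]
So $\vec\alpha(D_n)\le k-1$ with positive probability.
\end{proof}

\subsection{Upper bound on $\vec t(n)$}\label{sec:t}

\begin{thm}\label{thm:t}
As $n\to\infty$, one has $\vec t(n)\le(\sqrt2+o(1))\sqrt{n/\ln n}$.
\end{thm}

\begin{proof}
Fix a large $n$, take $\ell$ from Lemma~\ref{lem:colour}, and set $K\coloneqq\sqrt n/\ell+1$.
Let $D$ be any oriented triangle-free graph with at most $n$ vertices.

Order $V(D)$ so that there are as few backward arcs as possible, and let $G$ be the graph formed on $V(D)$ by these arcs.
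Moving a vertex $v$ to the first position makes exactly its in-arcs backward, and moving it to the last position makes exactly its out-arcs backward. Arcs not incident with $v$ are unaffected.
By minimality, $\deg_G(v)\le\min\{d^-(v),d^+(v)\}\le\Delta(D)/2$.
Independent sets of $G$ are acyclic in $D$, so Lemma~\ref{lem:colour} gives
\begin{equation}\label{eq:degree}
\dich(D)\le\chi(G)\le\frac{\Delta(D)}{2\ell}+K.
\end{equation}

We now show by induction on the integer $j\ge0$ that $\dich(D)\ge K+j$ implies $|V(D)|\ge\ell j^2$.
This is trivial for $j=0$.
For $j\ge1$, by~\eqref{eq:degree} some vertex has at least $2\ell j$ neighbours.
They form an independent set, so deleting them lowers the dichromatic number by at most $1$.
By induction, $|V(D)|\ge2\ell j+\ell(j-1)^2\ge\ell j^2$.

Taking $j=\lfloor\sqrt{n/\ell}\rfloor+1$, for which $\ell j^2>n$, we conclude that
\[
\vec t(n)<K+\sqrt{n/\ell}+1=(\sqrt2+o(1))\sqrt{n/\ln n}.\qedhere
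\]
\end{proof}

\section{The order of magnitude}\label{sec:conj}

This section is not needed for~\eqref{eq:a} and~\eqref{eq:t}.
By~\eqref{eq:product} and Theorem~\ref{thm:t}, Conjecture~\ref{conj} reduces to Theorem~\ref{thm:conj} below.
We overlay two random blow-ups, following Hefty, Horn, King, and Pfender~\cite{HHKP25}.
Our outline, including the use of one colour at a time through property~\ref{it:proj}, is that of the short undirected proof of Harris, Hefty, Horn, King, and Pfender~\cite{HHHKP26}.
Their case analysis of the deleted pairs is replaced by the following standard bound on the operator norm.

\begin{lemma}[{c.f.\ \cite[Theorem~5.2]{LeRi15}}]\label{lem:norm}
There is an absolute constant $c$ such that, if $q\ge(\ln m)/m$, then the adjacency matrix $A$ of $G(m,q)$ satisfies $\|A-\esp A\|\le c\sqrt{mq}$ with probability at least $1-1/m$.
\end{lemma}

\begin{thm}\label{thm:conj}
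$\vec a(n)=O(\sqrt{n\ln n})$.
\end{thm}

\begin{proof}
Let $m\coloneqq\lceil n/\ln n\rceil$ and $k\coloneqq\lceil C\sqrt{n\ln n}\,\rceil$, where $C\ge25$ is a large constant. Then $k\sim C\sqrt m\ln n$.
Take two copies $H_1,H_2$ of $D_m$ and two uniformly random maps $\pi_1,\pi_2\colon[n]\to[m]$, all independent.
Say that $u,v\in[n]$ are \emph{$i$-close} if $\pi_i(u)$ and $\pi_i(v)$ are at distance at most $2$ in $H_i$.
Define $D$ on $[n]$ by letting $uv$ be an arc of colour $i\in\{1,2\}$ when $\pi_i(u)\pi_i(v)$ is an arc of $H_i$ and $u,v$ are not $(3-i)$-close.

The ends of an arc of colour $i$ are $i$-close, so no pair carries both colours, and $D$ is an oriented graph.
In a triangle of $D$, two arcs would share a colour $i$. The ends of the third would be $i$-close, so it would have colour $i$ too, giving a triangle in $H_i$.
Thus $D$ is triangle-free.

Call a sequence of $k$ distinct vertices \emph{$i$-good} if $\pi_i$ is injective on it and at least $k^2/4$ of its unordered pairs are not $(3-i)$-close.
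We show that the following hold with probability $1-o(1)$.
\begin{enumerate}[label=(\alph*),nosep]
\item\label{it:proj} Every set of $3k$ vertices contains $k$ vertices on which $\pi_1$ or $\pi_2$ is injective.
\item\label{it:close} For each $i$, every set of $k$ vertices has at least $k^2/4$ unordered pairs that are not $i$-close.
\item\label{it:good} For each $i$, every $i$-good sequence has a backward arc in $D$.
\end{enumerate}
Together, they give $\vec\alpha(D)<3k$.

If~\ref{it:proj} fails, then both maps send some set of $3k$ vertices into sets of size $k$. This has probability at most
\[
\binom n{3k}\pth{\binom mk\pth{\frac km}^{3k}}^2
\le\pth{\frac nk}^{3k}e^{2k}\pth{\frac km}^{4k}=n^{-(1/2-o(1))k}.
\]

For~\ref{it:close}, fix $i$ and let $s\coloneqq\lceil8\ln n\rceil$.
The probability that $\pi_i$ takes some value at least $s$ times is at most $m\binom nsm^{-s}\le m(e/8)^s=o(1)$; assume that it does not.
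The copy of $R_m$ from which $H_i$ was obtained has underlying graph $G(m,q)$ with $q=1/(2\sqrt m)$.
Let $M$ be its adjacency matrix plus the identity, and let $U$ be the all-ones matrix.
By Lemma~\ref{lem:norm}, we may assume that $\|M-qU\|=O(m^{1/4})$.
Given a set $X$ of $k$ vertices, define $x\in\mathbb R^m$ by $x_a\coloneqq|X\cap\pi_i^{-1}(a)|$.
Then $\|qUx\|=k/2$ and $\|x\|^2\le sk$, so
\[
\|Mx\|\le\frac k2+O\pth{m^{1/4}\sqrt{sk}}=\frac k2+O\pth{\frac k{\sqrt C}}\le\frac k{\sqrt2},
\]
provided that $C$ is large enough, since the implied constants are absolute.
The matrix $M^2$ is non-negative, and its $(a,b)$ entry is at least $1$ whenever $a$ and $b$ are at distance at most $2$ in $H_i$.
So at most $x^{\mathsf T}M^2x=\|Mx\|^2\le k^2/2$ pairs of $X\times X$ are $i$-close, which proves~\ref{it:close}.

For~\ref{it:good}, condition on $\pi_1$, $\pi_2$, and $H_{3-i}$. These determine the $i$-good sequences.
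For such a sequence $(v_1,\dots,v_k)$, let $F$ consist of the arcs $\pi_i(v_b)\pi_i(v_a)$ such that $a<b$ and $v_a,v_b$ are not $(3-i)$-close.
As $\pi_i$ is injective on the sequence, $F$ is the arc set of an oriented graph and $|F|\ge k^2/4$.
Any arc of $H_i$ in $F$ yields a backward arc of $D$.
By Lemma~\ref{lem:random}, \ref{it:good} therefore fails with probability at most $2n^k\exp\pth{-k^2/(24\sqrt m)}$, which is $o(1)$ because $C\ge25$.
\end{proof}

\end{document}
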